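\documentclass[10pt, a4paper, reqno]{article}
\usepackage{fullpage,mathtools,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\dr}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\Si}{\Sigma}
\newcommand{\half}{\tfrac12}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\tBox}{\widetilde{\Box}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Pol}[2]{\mathscr{P}[#1\,|\,#2]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
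\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bg}{\bar g}
\newcommand{\res}{\mathfrak{r}}

\title{A short proof of the reverse Burnett conjecture for null dusts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touati proved that small regular solutions of the Einstein equations coupled to finitely many null dusts are weak limits of oscillating vacuum metrics, with no symmetry assumption. We give a short and self-contained proof of this theorem, including its expansion and all its estimates. We first build an approximate solution without choosing a gauge. Its solvability conditions follow from the Bianchi identity, a parity argument and the Ricci tensor of a plane wave. We then correct its initial data by a contraction argument. Finally, we obtain an exact solution by shifting the phases and solving one wave equation for the remainder.
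\end{abstract}

\tableofcontents

\section{Introduction}

This article is about solutions of the Einstein vacuum equations
\begin{equation}\label{EVE}
\Ric(g)=0
\end{equation}
in dimension $3+1$ which oscillate at a small wavelength $\la$ in several null directions. We give a new proof of the main theorem of Touati's article \cite{Tou24}, restated below as Theorem \ref{main}. Sections \ref{s:burnett} and \ref{s:GO} place this theorem in the literature. Section \ref{s:discussion} describes the proof and the ideas it borrows.

\subsection{The Burnett conjecture}\label{s:burnett}

Burnett \cite{Bur89} asked which metrics $g_0$ are limits of vacuum metrics $g_\la$ in the sense that
\begin{equation}\label{CV}
g_\la\to g_0\quad\text{locally uniformly},\qquad \dr g_\la\rightharpoonup\dr g_0\quad\text{weakly in }L^2_{loc}.
\end{equation}
His \emph{direct} conjecture says that every such limit solves the massless Einstein--Vlasov system. His \emph{reverse} conjecture says that every solution of that system is such a limit.

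The direct conjecture is known in $\mathbb U(1)$ symmetry \cite{HL19,GdC21} and in generalised wave coordinates \cite{HL24a}. Huneau and Luk proved the reverse conjecture for small data in $\mathbb U(1)$ symmetry, first for finitely many null dusts \cite{HL18} and then for Vlasov matter \cite{HL25}. Luk and Rodnianski \cite{LR20} treated both directions for angularly regular spacetimes, where at most two dusts appear. See \cite{HL24b} for a survey. For more than two dusts and no symmetry, the only result we know of is the following.

\begin{thm}[\cite{Tou24}, rough version]\label{rough}
A small, regular solution of the Einstein equations coupled to finitely many null dusts, written in wave coordinates and with coherent phases, is a limit of vacuum metrics in the sense of \eqref{CV}.
\end{thm}

\subsection{Multiphase geometric optics}\label{s:GO}

Choquet-Bruhat \cite{CB69} constructed approximate solutions of \eqref{EVE} with one phase, and Touati \cite{Tou23a,Tou23b} turned them into exact solutions. General results on multiphase geometric optics, such as \cite{JMR93}, do not apply directly because of the gauge invariance of \eqref{EVE}. For semilinear gauge theories, see \cite{Jea02}.

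The proof in \cite{Tou24} expands the wave, quadratic and gauge parts of the Ricci tensor separately. This leads to transport equations supplemented by polarization conditions, which have to be propagated. A second oscillatory expansion solves the constraint equations, and the two expansions are matched term by term. The estimates for the hyperbolic and elliptic remainders are taken from \cite{Tou23a} and \cite{Tou23b}.

\subsection{A discussion of the proof}\label{s:discussion}

The argument below has three parts, and uses no statement from these three articles.
\begin{itemize}
\item \textbf{An approximate solution, with no gauge.} We construct $\bg$ with $\Ric(\bg)=O(\la^2)$ before introducing any remainder. The interactions between different waves are never computed, since the Bianchi identity shows that they can be removed. The self-interaction of each wave is read off from an exact plane wave. We solve transport equations only for the two physical polarizations, so no polarization condition has to be propagated.
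\item \textbf{Initial data.} The metric $\bg$ already solves the constraints up to $O(\la^2)$. One contraction argument removes this error, with no second expansion and no matching.
\item \textbf{The remainder.} Linearizing at $\bg$ produces a potential of size $\la^{-1}$. But $\bg$ remains an approximate solution when its phases are shifted by constants. Differentiating in these constants gives approximate solutions $W_A$ of the linearized equations. Adding $\sum_A\phi_AW_A$ to the remainder, for suitable scalar functions $\phi_A$, cancels the large potential.
\end{itemize}

The third part owes its analytic core to \cite{Tou23a}. The tensor $-\phi_AF^{(1)}_A$ below corresponds to Touati's amplitude $\mathfrak F_A$. Commuting its transport equation with the wave operator, and cutting off at frequency $\la^{-1}$, are his ideas. We prove what we need of them in Lemma \ref{l:phase}. We smooth \emph{after} solving the transport equation, so that the commutation is only needed in $L^2$. A nonlinear form of phase correction, with exact eikonal functions, is used in \cite{HL25}.

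The other devices are classical. Profiles on a torus are used as in \cite{JMR93}, gauge source functions go back to \cite{Fri85}, and our ansatz for the constraints is a variant of that in \cite{CS06}. Obtaining solvability conditions from a conservation law, and modulating along a symmetry, are standard in perturbation theory. For Maxwell's equations, the data of a high-frequency approximate solution are corrected in a similar spirit in \cite{COS26}.

\subsection{Notations and tools}

\paragraph{Geometric notations.}
We work on $\cM=[0,1]\times\R^3$ with coordinates $(t,x)$, slices $\Si_t$ and Minkowski metric $\mathbf m$. The closed ball of radius $r$ about the origin of $\R^3$ is $B_r$. We write $\nab$ for spatial coordinate derivatives and $\dr$ for all coordinate derivatives. Tensors are estimated componentwise. We set $\tBox_g=g^{\mu\nu}\dr_\mu\dr_\nu$ and $(\xi\odot q)_{\alpha\beta}=\xi_\alpha q_\beta+\xi_\beta q_\alpha$, also when $\xi$ is a derivative. With
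\[
H(g)_\beta=g^{\mu\nu}\big(\dr_\mu g_{\nu\beta}-\half\dr_\beta g_{\mu\nu}\big)=g_{\alpha\beta}\,g^{\mu\nu}\Gamma(g)^\alpha_{\mu\nu},
\]
the coordinate formula for the Ricci tensor reads
\begin{equation}\label{reduced}
2\Ric(g)=\cE(g,H(g)),\qquad \cE(g,f):=-\tBox_gg+P(g)(\dr g,\dr g)+\dr\odot f .
\end{equation}
Here $P(g)$ is a quadratic form depending smoothly on $g$. Its expression is never needed.

\paragraph{Analytic tools.}
Fix $\de\in(-\frac32,-\frac12)$. Let $\rho=(1+|x|^2)^{1/2}$ and
\[
\|f\|_{L^2_\sigma}=\|\rho^\sigma f\|_{L^2(\Si_t)},\qquad \|f\|_{H^j_\sigma}=\sum_{r\le j}\|\nab^rf\|_{L^2_{\sigma+r}}.
\]
Estimates which do not mention $t$ hold uniformly for $t\in[0,1]$. We use the following standard results.
\begin{itemize}
\item The weighted Sobolev inequality $|\nab^jf|\lesssim\rho^{-\sigma-j-3/2}\|f\|_{H^{j+2}_\sigma}$, see \cite{CB09}.
\item For every $j\ge0$, the flat Laplacian is an isomorphism $\Delta:H^{j+2}_\de\to H^j_{\de+2}$, see \cite{McO79,CB09}.
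\item Existence, uniqueness, finite speed of propagation and energy estimates for linear transport and wave equations.
\item The Schauder--Tychonoff theorem: a continuous map from a nonempty compact convex subset of a Fr\'echet space to itself has a fixed point.
\end{itemize}

\paragraph{High-frequency norms.}
For $\la\in(0,1]$ we define
\[
\|f\|_j=\sum_{r\le j}\la^r\|\nab^rf\|_{L^2_{\de+1+r}},\qquad [v]=\|v\|_{L^2_\de}+\|\dr v\|_4,\qquad \|a\|_*=\sup_{x\in\R^3}\|a_x\|_{H^4(B_{1/2})},
\]
where $a_x(y)=a(x+\la\rho(x)y)$. Note that $\|\rho^{-1}v\|_4\lesssim[v]$. The norm $\|\cdot\|_*$ measures coefficients, and $a=\cO(m)$ means $\|a\|_*\lesssim m$. We write $\cO(m)(y_1,\dots,y_p)$ for a finite sum of components of the $y_i$ multiplied by coefficients which are $\cO(m)$. The product rules below are proved in Appendix \ref{appendix}.

\begin{lemma}\label{l:prod}
The following estimates hold uniformly in $\la\in(0,1]$.
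\begin{itemize}
\item[(i)] $\|a\|_{L^\infty}\lesssim\|a\|_*$, $\|ab\|_*\lesssim\|a\|_*\|b\|_*$, and $\|af\|_j\lesssim\|a\|_*\|f\|_j$ for $j\le4$. If $a,b=\cO(1)$ take values in a fixed compact convex subset of the domain of a smooth function $\Phi$, then $\Phi(a)=\cO(1)$ and $\Phi(a)-\Phi(b)=\cO(1)(a-b)$.
\item[(ii)] $\|\rho f\|_*\lesssim\la^{-3/2}\|f\|_4$, $\|v\|_*\lesssim\la^{-1}[v]$, and $\|\rho^ja\|_*\lesssim\|a\|_{H^4_{\de+j}}$ for $j=0,1,2$.
\item[(iii)] If $v$ is supported in a fixed ball, then $\|v\|_4\lesssim\|v\|_*$ and $\|vv'\|_4\lesssim[v][v']$.
\end{itemize}
\end{lemma}

\subsection{The background null dusts spacetime}\label{s:BG}

Let $\cA$ be a finite set. The background consists of a metric $g_0$ and functions $(u_A,F_A)_{A\in\cA}$ on $\cM$ such that
\begin{equation}\label{BG}
\Ric(g_0)=\sum_AF_A^2\,du_A\otimes du_A,\qquad g_0^{-1}(du_A,du_A)=0,\qquad \Ll_AF_A=0,\qquad H(g_0)=0.
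\end{equation}
Here $\Ll_A=-2\D_{L_A}+\Box_{g_0}u_A$, the connection of $g_0$ is $\D$, and $L_A=-g_0^{\alpha\beta}\dr_\alpha u_A\dr_\beta$ is assumed future-directed. The eikonal equation gives $\D_{L_A}L_A=0$. Traces, divergences and inner products of spacetime tensors refer to $g_0$ unless we say otherwise.

\paragraph{Regularity and decay.}
We assume that, for an integer $N\ge10$ and constant nonzero vectors $\mathfrak z_A\in\R^3$,
\begin{equation}\label{small}
\|g_0-\mathbf m\|_{H^{N+1}_\de}+\|\dr_tg_0\|_{H^N_{\de+1}}+\|\dr_t^2g_0\|_{H^{N-1}_{\de+2}}\le\e,\quad
\|\nab u_A-\mathfrak z_A\|_{H^N_{\de+1}}\le\e,\quad \|F_A\|_{H^N}\le\e,
\end{equation}
and that $F_A|_{\Si_0}$ is supported in $B_R$. Then $F_A$ is supported in the causal future $\cK=J_0^+(B_R)$ of $B_R$ for $g_0$. For small $\e$ we have $\cK\subset[0,1]\times B_{R+2}$. We fix $\chi\in C_c^\infty(B_{R+3})$ equal to $1$ near $B_{R+2}$.

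\paragraph{Coherence.}
For $k\in\mathbb Z^\cA$ set $|k|=\sum_A|k_A|$, $k\cdot u=\sum_Ak_Au_A$ and $\xi_k=d(k\cdot u)$. Let $(\one_A)$ be the standard basis of $\mathbb Z^\cA$. We call $k$ \emph{mixed} if at least two of its entries are nonzero. We assume that, for some $c>0$,
\begin{equation}\label{coherence}
|g_0^{-1}(\xi_k,\xi_k)|\ge c\quad\text{for mixed $k$ with }|k|\le3,\qquad\quad |\nab(k\cdot u)|\ge c\quad\text{for }0<|k|\le2.
\end{equation}
All these hypotheses are among those of \cite{Tou24}. As there, $|\cA|$, the $\mathfrak z_A$ and $c$ are regarded as fixed. Constants may depend on them and on $N,\de,R$, but never on $\la$ or $\e$. We always take $\e$ sufficiently small.

\paragraph{Time derivatives.}
Let $\cH^j$ be the space of functions whose \emph{spacetime} derivatives of order at most $j$ are bounded in $L^2$ of the unit balls of the $\Si_t$, uniformly in the ball and in $t$. It is an algebra for $j\ge2$. By \eqref{reduced} and \eqref{BG}, the time derivative of $(g_0,\dr g_0,du_A,F_A)$ is a smooth function of this tuple and is affine in its spatial derivatives. Induction on the number of time derivatives shows that the tuple is bounded in $\cH^N$. The equation for $F_A$ is linear, so $\|F_A\|_{\cH^N}\lesssim\e$.

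The component $L_A^0$ is close to $|\mathfrak z_A|$, and we set $\ell_A=L_A/L_A^0=\dr_t+\ell_A^i\dr_i$. For $3\le j\le N$, a linear system $\ell_Av+bv=s$ with $b$ bounded in $\cH^j$ propagates $\cH^j$ bounds from the data and the source.

\paragraph{Null frames.}
Fix $A$ and omit it from the notation. On $\Si_0$, project two constant vectors spanning $\mathfrak z^\perp$ onto $\ker du\cap T\Si_0$, and orthonormalize them. Parallel transport along $L$ gives fields $e_1,e_2$, bounded in $\cH^N$, which are orthonormal and orthogonal to $L$. Let $\Lb$ be the null vector orthogonal to $e_1,e_2$ with $g_0(L,\Lb)=-2$. The tensors
\[
\Pi=e_1^\flat\otimes e_1^\flat+e_2^\flat\otimes e_2^\flat,\qquad P^+=e_1^\flat\otimes e_1^\flat-e_2^\flat\otimes e_2^\flat,\qquad P^\times=e_1^\flat\odot e_2^\flat
\]
are parallel along $L$. Combinations of these three tensors are called \emph{transverse}, and combinations of $P^+$ and $P^\times$ are called \emph{TT}. The \emph{TT part} of a symmetric tensor $S$ is $\half(S\cdot P^+)P^++\half(S\cdot P^\times)P^\times$. It vanishes if $S=du\odot q$.

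\subsection{Statement of the result}

\begin{thm}\label{main}
There are $\e_0,C>0$ with the following property. Let $(g_0,u_A,F_A)$ be as in Section \ref{s:BG}, with $\e\le\e_0$. For every $\la\in(0,1]$ there is a solution of \eqref{EVE} on $\cM$ of the form
\begin{equation}\label{form}
g_\la=g_0+\la\sum_A\cos\Big(\frac{u_A}\la\Big)F^{(1)}_A+\la^2\Big(\sum_{z,T}T\Big(\frac z\la\Big)F^{(2,z,T)}_\la+\widetilde g_\la\Big),
\end{equation}
where $T\in\{\cos,\sin\}$ and $z$ ranges over the phases $u_A$, $2u_A$ and $u_A\pm u_B$ with $A\ne B$. These solutions have the following properties.
\begin{itemize}
\item[(i)] They are in a generalised wave gauge. As $\la\to0$, the functions $g_\la^{\mu\nu}\Gamma(g_\la)^\alpha_{\mu\nu}$ tend to $0$ uniformly, and their first derivatives tend to $0$ weakly in $L^2_{loc}$, both on $\cM$ and on each $\Si_t$.
\item[(ii)] The tensors $F^{(1)}_A$ and $F^{(2,z,T)}_\la$ are supported in $J_0^+(B_R)$, and
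\[
\Ll_AF^{(1)}_A=0,\qquad |F^{(1)}_A|_{g_0}^2=8F_A^2.
\]
\item[(iii)] The following bounds hold:
\begin{align}
\|F^{(1)}_A\|_{H^N}&\le C\e,\label{est1}\\
\|F^{(2,z,T)}_\la\|_{L^2}+\max_{0\le r\le5}\la^r\|\dr\nab^rF^{(2,z,T)}_\la\|_{L^2}&\le C\e,\label{est2}\\
\|\widetilde g_\la\|_{L^2_\de}+\max_{0\le r\le4}\la^r\|\dr\nab^r\widetilde g_\la\|_{L^2_{\de+1+r}}&\le C\e.\label{est3}
\end{align}
\end{itemize}
\end{thm}

\noindent We make three comments.
\begin{itemize}
\item \textbf{The reverse Burnett conjecture.} The proof gives $|g_\la-g_0|\lesssim\e\la$ and $|\dr g_\la|\lesssim\e$. This implies \eqref{CV}, and hence Theorem \ref{rough}.
\item \textbf{Comparison with \cite{Tou24}.} We do not need $\dr_t$ to be the unit normal to $\Si_0$, nor any assumption on the harmonics with $|k|=4,5$. We also allow all $\la\in(0,1]$. As in \cite{Tou24}, the constants are not uniform in $|\cA|$.
\item \textbf{Polarizations.} We take $F^{(1)}_A=2F_AP_A^+$. Rotating the initial frames by constant angles gives the other polarizations considered in \cite{Tou24}.
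\end{itemize}

\section{The high-frequency ansatz}\label{s:ansatz}

In this section we construct the approximate solution and derive the equation for the remainder.

\subsection{Expansion of the Ricci tensor}

A \emph{profile} is a real trigonometric polynomial $V=\sum_kV_k(t,x)e^{ik\cdot\theta}$ in $\theta\in(\R/2\pi\mathbb Z)^\cA$ with tensor coefficients. Its degree is the largest $|k|$ which occurs. We call it \emph{even} or \emph{odd} according to its behaviour under the reflection
\[
(\theta_A)_A\longmapsto(\pi-\theta_A)_A .
\]
Thus $\cos\theta_A$ is odd and $\sin\theta_A$ is even. Each $\dr_{\theta_A}$ reverses parity, and an odd profile has $V_0=0$.

We look for a profile
\begin{equation}\label{G}
G=g_0+\la G^{(1)}+\la^2G^{(2)}+\la^3G^{(3)},\qquad G^{(1)}=\sum_A\cos\theta_A\,F^{(1)}_A,\qquad F^{(1)}_A:=2F_AP_A^+.
\end{equation}
Since $P_A^+$ is parallel along $L_A$ and $|P_A^+|^2=2$, the tensors $F^{(1)}_A$ satisfy item (ii) of Theorem \ref{main}. They also satisfy \eqref{est1}.

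Let $\cR[G]$ and $H[G]$ be obtained from the coordinate formulas for $2\Ric$ and $H$ by the substitution
\begin{equation}\label{subst}
\dr_\mu\longmapsto\dr_\mu+\la^{-1}\sum_A\dr_\mu u_A\,\dr_{\theta_A}.
\end{equation}
For each constant $\theta$, evaluating them at $\theta+u/\la$ gives $2\Ric$ and $H$ of the metric $G(\cdot,\theta+u/\la)$.

Let $Q_n$ be the symmetric $n$-linear term in the Taylor expansion of $V\mapsto2\Ric(g_0+V)$. The substitution \eqref{subst} turns it into $\la^{-2}Q_n^2+\la^{-1}Q_n^1+Q_n^0$, where $Q_n^j$ contains exactly $j$ derivatives in $\theta$ and at most $2-j$ in $(t,x)$. Hence $\cR[G]=\la^{-1}\cR^{(-1)}+\cR^{(0)}+\la\cR^{(1)}+O(\la^2)$, with
\begin{align}
\cR^{(-1)}&=Q_1^2G^{(1)},\notag\\
\cR^{(0)}&=Q_1^2G^{(2)}+Q_1^1G^{(1)}+Q_2^2(G^{(1)},G^{(1)})+2\Ric(g_0),\label{R0}\\
\cR^{(1)}&=Q_1^2G^{(3)}+Q_1^1G^{(2)}+2Q_2^2(G^{(1)},G^{(2)})+Q_3^2(G^{(1)},G^{(1)},G^{(1)})\label{R1}\\
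&\qquad+Q_2^1(G^{(1)},G^{(1)})+Q_1^0G^{(1)}.\notag
\end{align}
Following \cite{Tou24}, we write $\Pol S\xi_\alpha=g_0^{\mu\nu}S_{\alpha\mu}\xi_\nu-\half(\tr S)\xi_\alpha$. The next lemma contains all that we need to know about the $Q_n^j$.

\begin{lemma}\label{l:structure}
The following statements hold.
\begin{itemize}
\item[(i)] $(Q_1^2V)_k=g_0^{-1}(\xi_k,\xi_k)V_k-\xi_k\odot\Pol{V_k}{\xi_k}$.
\item[(ii)] Suppose that $V$ involves only the angle $\theta_A$ and is TT for $A$. Then
\[
Q_1^2V=0,\qquad Q_1^1V=\dr_{\theta_A}\big(-\Ll_AV+du_A\odot\dive V\big).
\]
\item[(iii)] On profiles which involve only $\theta_A$ and are transverse for $A$, every $Q_n^2$ takes values proportional to $du_A\otimes du_A$. For such a profile,
\[
Q_2^2(V,V)=\big(V\cdot\dr_{\theta_A}^2V+\half|\dr_{\theta_A}V|^2\big)\,du_A\otimes du_A.
\]
\item[(iv)] Let $j\in\{0,1\}$. If $\cR^{(i)}=0$ for all $i<j$, then $\Pol{\cR^{(j)}_k}{\xi_k}=0$ for all $k$.
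\end{itemize}
\end{lemma}

\begin{proof}
Up to terms of order zero, the linearized Ricci operator is
\[
Q_1V=-\D^\mu\D_\mu V+\D\odot\big(\dive V-\half\,d\,\tr V\big).
\]
Substituting \eqref{subst} gives (i). It also gives (ii), because a TT profile satisfies $\tr V=0$ and $V(L_A,\cdot)=0$.

The operator $Q_n^2$ contains no derivative in $(t,x)$ of $g_0$, $du_A$ or $V$. At a given point it can therefore be computed with $g_0$ constant, $u=u_A$ linear and $V$ independent of $(t,x)$. If $V$ is transverse, then in linear coordinates adapted to the null frame, $g_0+V$ is the plane wave $-du\odot dv+\gamma_{ab}(u)\,dy^ady^b$ with $\gamma=\mathrm{Id}+(V(e_a,e_b))_{a,b}$. The Ricci tensor of this metric is given by the classical formula
\[
2\Ric=\Big(-\tr(\gamma^{-1}\gamma'')+\half\tr\big((\gamma^{-1}\gamma')^2\big)\Big)du\otimes du .
\]
Expanding in $V$ and polarizing gives (iii).

The contracted Bianchi identity holds for each metric $G(\cdot,\theta+u/\la)$, so it holds for $G$ after the substitution \eqref{subst}. The Christoffel symbols of these metrics are bounded as $\la\to0$. The coefficient of $\la^{j-1}$ in the identity is thus $\sum_ki\,\Pol{\cR^{(j)}_k}{\xi_k}e^{ik\cdot\theta}$, which proves (iv).
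\end{proof}

\subsection{The hierarchy}

We first identify the errors which can be removed algebraically.

\begin{lemma}\label{l:solve}
Let $E$ be a profile of symmetric $2$-tensors, of degree at most $3$, such that
\begin{itemize}
\item[(a)] $E_0=0$;
\item[(b)] $\Pol{E_k}{\xi_k}=0$ for all $k$;
\item[(c)] for every $A$ and every $k\in\mathbb Z\one_A$, the TT part of $E_k$ for $A$ vanishes.
\end{itemize}
Then $Q_1^2V=-E$ has a solution $V_k=M_kE_k$, where the $M_k=M_{-k}$ are real matrices bounded in $\cH^N$. In particular, $V$ has the same parity as $E$. If $k\in\mathbb Z\one_A$ and $E_k$ is proportional to $du_A\otimes du_A$, then $V_k$ is transverse for $A$.
\end{lemma}

\begin{proof}
Set $M_0=0$. For mixed $k$, take $V_k=-E_k/g_0^{-1}(\xi_k,\xi_k)$ and use (b), \eqref{coherence} and Lemma \ref{l:structure}(i).

Now let $k=n\one_A$ with $n\neq0$, and omit $A$. In the null frame, any symmetric tensor $S$ satisfies
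\[
\Pol S{du}_L=-S_{LL},\qquad \Pol S{du}_{e_a}=-S_{Le_a},\qquad \Pol S{du}_{\Lb}=-S_{e_1e_1}-S_{e_2e_2}.
\]
So (b) and (c) say that $E_k$ vanishes on pairs of vectors of $\mathrm{span}(L,e_1,e_2)=\ker du$. Hence $E_k=du\odot q$ for a unique $1$-form $q$. Define $S$ by
\[
S_{LL}=-q_L,\qquad S_{Le_a}=-q_{e_a},\qquad S_{e_1e_1}=S_{e_2e_2}=-\half q_{\Lb},
\]
all other frame components being zero. Then $\Pol S{du}=q$, so $V_k=n^{-2}S$ is a solution. If $q$ is proportional to $du$, then $S$ is proportional to $\Pi$.
\end{proof}

\begin{prop}\label{p:approx}
There are profiles $G^{(2)}$ and $G^{(3)}$, independent of $\la$ and supported in $\cK$, such that $\cR^{(-1)}=\cR^{(0)}=\cR^{(1)}=0$. The profile $G^{(2)}$ has degree at most $2$, zero mean, and coefficients of size $O(\e)$ in $\cH^{N-2}$. The profile $G^{(3)}$ has degree at most $3$ and coefficients of size $O(\e)$ in $\cH^{N-3}$.
\end{prop}

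\begin{proof}
Lemma \ref{l:structure}(ii) gives $\cR^{(-1)}=0$.

\emph{Ensuring $\cR^{(0)}=0$.} Let $E$ be the value of \eqref{R0} for $G^{(2)}=0$. It is even and has degree at most $2$. By Lemma \ref{l:structure}(iii), the self-interaction of the wave $A$ is
\[
8F_A^2\big(-\cos^2\theta_A+\half\sin^2\theta_A\big)\,du_A\otimes du_A=-(2+6\cos2\theta_A)F_A^2\,du_A\otimes du_A .
\]
Summed over $A$, its mean cancels $2\Ric(g_0)$. Since $\Ll_AF^{(1)}_A=0$, we are left with
\[
E=-\sum_A\Big(\sin\theta_A\;du_A\odot\dive F^{(1)}_A+6F_A^2\cos2\theta_A\;du_A\otimes du_A\Big)+\text{mixed modes}.
\]
Thus (a) and (c) hold, and (b) holds by Lemma \ref{l:structure}(iv). Lemma \ref{l:solve} gives an even profile $V$ with $Q_1^2V=-E$. Its coefficients are $O(\e)$ in $\cH^{N-1}$, and its modes $\pm2\cdot\one_A$ are transverse for $A$.

\emph{Ensuring $\cR^{(1)}=0$.} Let $E'$ be the value of \eqref{R1} for $G^{(2)}=V$ and $G^{(3)}=0$. It has degree at most $3$, and its coefficients are $O(\e)$ in $\cH^{N-2}$. It is odd, because $G^{(1)}$ is odd and $V$ is even.

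The modes $\pm3\cdot\one_A$ of $E'$ come only from $Q_2^2$ and $Q_3^2$, evaluated on the modes $\pm\one_A$ of $G^{(1)}$ and $\pm2\cdot\one_A$ of $V$. All of these are transverse. By Lemma \ref{l:structure}(iii), the modes $\pm3\cdot\one_A$ of $E'$ therefore have no TT part.

Let $E'_A$ be the TT part of the modes $\pm\one_A$ and $\pm2\cdot\one_A$ of $E'$. Let $\Theta_A$ be the profile with these modes which solves
\[
\Ll_A\dr_{\theta_A}\Theta_A=E'_A,\qquad \Theta_A|_{\Si_0}=0 .
\]
Since $P_A^+$ and $P_A^\times$ are parallel along $L_A$, these are scalar transport equations for the coefficients of a TT profile. The solution is even, supported in $\cK$ and of size $O(\e)$ in $\cH^{N-2}$.

Set $G^{(2)}=V+\sum_A\Theta_A$. By Lemma \ref{l:structure}(ii), we still have $\cR^{(0)}=0$, and the value of \eqref{R1} for $G^{(3)}=0$ becomes
\[
E''=E'-\sum_AE'_A+\sum_Adu_A\odot\dr_{\theta_A}\dive\Theta_A+2\sum_{A,B}Q_2^2\big(\cos\theta_B\,F^{(1)}_B,\Theta_A\big).
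\]
In the last sum, the terms with $A\ne B$ have only mixed modes. Those with $A=B$ involve only $\theta_A$ and are proportional to $du_A\otimes du_A$. Hence $E''$ satisfies (c). It satisfies (a) because it is odd, and (b) by Lemma \ref{l:structure}(iv). Its coefficients are $O(\e)$ in $\cH^{N-3}$. Lemma \ref{l:solve} now gives $G^{(3)}$ with $Q_1^2G^{(3)}=-E''$. All these profiles are supported in $\cK$, since $G^{(1)}$ and $\Ric(g_0)$ are.
\end{proof}

\subsection{Shifting the phases}

For constant $\theta$, define $\bg_\theta=G(\cdot,\theta+u/\la)$, and define $\res_\theta$ by $2\Ric(\bg_\theta)=\la^2\res_\theta$. We omit the index when $\theta=0$. Set
\[
W_A=\la^{-1}\dr_{\theta_A}\bg_\theta\big|_{\theta=0},\qquad Z_A=\la^{-1}\dr_{\theta_A}H(\bg_\theta)\big|_{\theta=0},\qquad C_A=\cos\Big(\frac{u_A}\la\Big)F^{(1)}_A .
\]
Let $\cE'$ be the linearization of $\cE$ at $(\bg,H(\bg))$.

\begin{lemma}\label{l:bounds}
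The tensors $\bg-g_0$, $H(\bg)$, $\res$, $W_A$ and $Z_A$ are supported in $\cK$. Each of
\[
\bg-\mathbf m,\quad \la^{-1}(\bg-g_0),\quad \rho\,\dr\bg,\quad \la^{-1}H(\bg),\quad \res,\quad W_A,\quad \la^2\dr^2W_A,\quad Z_A,\quad \la\dr Z_A,\quad \cE'(W_A,Z_A)
\]
is $\cO(\e)$. Moreover,
\begin{equation}\label{singular}
\dr_\mu\dr_\nu\bg=-\frac1\la\sum_A\dr_\mu u_A\dr_\nu u_A\,C_A+\rho^{-1}\cO(\e),\qquad
\dr_\mu W_A=-\frac1\la\dr_\mu u_A\,C_A+\cO(\e).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l:prod}(ii), the quantities $g_0-\mathbf m$, $\rho\dr g_0$ and $\rho^2\dr^2g_0$ are $\cO(\e)$. So are the coefficients of the $G^{(j)}$ and their derivatives up to order two, since $N-5\ge4$. Also $\chi e^{iu_A/\la}=\cO(1)$. The claims on $\bg$ and $W_A$ follow by differentiating \eqref{G}.

The expressions $\la\cR[G]$ and $H[G]$ are smooth functions of $\la\in[0,1]$, of $(\cos\theta_A,\sin\theta_A)_A$, of background quantities, and of the coefficients and derivatives just listed. When the latter vanish, these expressions reduce to $2\la\Ric(g_0)$ and $0$. By Proposition \ref{p:approx}, $\la\cR[G]$ vanishes to third order at $\la=0$. The value of $H[G]$ at $\la=0$ is
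\[
H(g_0)-\sum_A\sin\theta_A\,\Pol{F^{(1)}_A}{du_A}=0 .
\]
Taylor's formula in $\la$ and Lemma \ref{l:prod}(i) now give the bounds on $\res$, $H(\bg)$ and $Z_A$, as well as $\dr_{\theta_A}\res_\theta=\cO(\e)$. Finally, differentiating $\cE(\bg_\theta,H(\bg_\theta))=\la^2\res_\theta$ at $\theta=0$ gives $\cE'(W_A,Z_A)=\la\,\dr_{\theta_A}\res_\theta|_{\theta=0}$.
\end{proof}

\subsection{Reformulation of Theorem \ref{main}}

Given a symmetric $2$-tensor $h$ and scalar functions $\phi=(\phi_A)$ supported in $[0,1]\times B_{R+6}$, we set
\begin{equation}\label{ansatz}
w=h+\sum_A\phi_AW_A,\qquad g=\bg+\la^2w,\qquad f=H(\bg)+\la^2\sum_A\phi_AZ_A .
\end{equation}
The reduced equation $\cE(g,f)=0$ is equivalent to
\begin{equation}\label{eqh}
\tBox_gh=\cS(h,\phi),\qquad\text{where}\quad \cS(h,\phi):=\la^{-2}\cE(g,f)+\tBox_gh .
\end{equation}
The source $\cS$ involves only $h$, $\dr h$, $\phi$, $\dr\phi$ and $\dr^2\phi$. We measure the pair $(h,\phi)$ by
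\[
\mathcal D(h,\phi)=[h]+\sum_A\Big([\phi_A]+\la\|\dr^2\phi_A\|_4+\|\tBox_{g_0}\phi_A\|_4+\la^{-1}\big\|2L_A\phi_A+\chi h(L_A,L_A)\big\|_4\Big).
\]

\begin{lemma}\label{l:source}
If $\mathcal D(h,\phi)\le\eta$ and $\eta$ is small enough, then
\[
g-g_0=\cO(\la(\e+\eta)),\qquad \dr g=\cO(\e+\eta),\qquad \|\cS(h,\phi)\|_4\lesssim\e+\e\eta+\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $v$ stand for any of $h$ and $\phi_A$, and let $y$ stand for any of $\rho^{-1}v$, $\dr v$ and $\la\dr^2\phi_A$. Then $[v]+\|y\|_4\lesssim\eta$, so $\la v$ and $\la^2y$ are $\cO(\eta)$ by Lemma \ref{l:prod}(ii). Lemma \ref{l:bounds} gives
\begin{equation}\label{schem}
\begin{gathered}
w=\cO(1)v,\qquad \dr w=\cO(1)(y,\la^{-1}\phi),\qquad w\,\dr\bg=\cO(1)y,\\
\la w\,\dr^2\bg=\cO(1)y,\qquad \la^2\dr^2(\phi_AW_A)=\cO(1)(\phi,\la y).
\end{gathered}
\end{equation}
The two bounds on $g$ follow. Taylor's formula gives $\cS=\res+\cS_1+\cS_2$, where $\|\res\|_4\lesssim\e$ and
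\begin{align*}
\cS_1&=\cE'(h,0)+\tBox_{\bg}h+\sum_A\cE'(\phi_AW_A,\phi_AZ_A),\\
\cS_2&=\la^2\,\cO(1)\big(w\,\dr^2(\phi_AW_A),\ w\,w\,\dr^2\bg,\ \dr w\,\dr w,\ w\,\dr\bg\,\dr w,\ w\,\dr\bg\,w\,\dr\bg\big).
\end{align*}
By \eqref{schem}, $\cS_2=\cO(1)(v\phi,\ \la vy,\ \la^2yy)$. Lemma \ref{l:prod} gives $\|\cS_2\|_4\lesssim\eta^2$, where we use item (iii) for $v\phi$.

It remains to estimate $\cS_1$. By \eqref{reduced},
\[
\cE'(w,\zeta)=-\tBox_{\bg}w+\bg^{\mu\alpha}\bg^{\nu\beta}w_{\alpha\beta}\,\dr_\mu\dr_\nu\bg+\cO(\e)(\dr w,\rho^{-1}w)+\dr\odot\zeta .
\]
The Leibniz rule then gives
\[
\cE'(\phi_AW_A,\phi_AZ_A)=\phi_A\,\cE'(W_A,Z_A)-W_A\tBox_{\bg}\phi_A-2\bg^{\mu\nu}\dr_\mu\phi_A\dr_\nu W_A+\cO(\e)\dr\phi_A .
\]
We insert \eqref{singular}, and use $\cE'(W_A,Z_A)=\cO(\e)$ and $\bg-g_0=\cO(\e\la)$. This yields
\[
\cS_1=-\sum_A\Big(\frac1\la\big(2L_A\phi_A+h(L_A,L_A)\big)C_A+W_A\tBox_{g_0}\phi_A\Big)+\cO(\e)y .
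\]
Since $\chi=1$ on the support of $C_A$, we conclude that $\|\cS_1\|_4\lesssim\e\eta$.
\end{proof}

Three tasks remain. In Section \ref{s:data} we choose Cauchy data for $w$. In Section \ref{s:system} we define $\phi$ as a linear function of $h$ and solve \eqref{eqh}. In Section \ref{s:gauge} we show that $H(g)=f$, so that $g$ solves \eqref{EVE}.

\section{Construction of initial data}\label{s:data}

\begin{prop}\label{p:data}
There are symmetric tensors $w_0,w_1$ on $\Si_0$ with
\[
\|w_0\|_{L^2_\de}+\|\nab w_0\|_4+\|w_1\|_4\lesssim\e
\]
and with the following property. If $(g,\dr_tg)=(\bg,\dr_t\bg)+\la^2(w_0,w_1)$ on $\Si_0$, then $g$ satisfies the vacuum constraint equations and $H(g)=H(\bg)$ on $\Si_0$.
\end{prop}

\begin{proof}
\emph{The constraints.} For data $(\gamma,K)$, let $p^{ij}=K^{ij}-(\tr_\gamma K)\gamma^{ij}$ and $q_\gamma(p)=|p|_\gamma^2-\half(\tr_\gamma p)^2$. The constraint equations are
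\[
\mathrm{Scal}(\gamma)-q_\gamma(p)=0,\qquad \dr_jp^{ij}+(\Gamma(\gamma)*p)^i=0,
\]
where $(\Gamma*p)^i=\Gamma^i_{jl}p^{jl}+\Gamma^j_{jl}p^{il}$. Let $(\bar\gamma,\bar p)$ be the data induced by $\bg$. By the Gauss--Codazzi equations and Lemma \ref{l:bounds}, the left-hand sides for $(\bar\gamma,\bar p)$ equal $\la^2c^0$ and $\la^2c^i$, where $c^0,c^i$ are $\cO(\e)$ and supported in $B_{R+2}$. We look for a solution of the form
\[
\gamma=\varphi^4\bar\gamma,\qquad\varphi=1+\la^2a,\qquad p^{ij}=\bar p^{ij}+\la^2\big(\dr_iX^j+\dr_jX^i-\de^{ij}\dr_lX^l\big).
\]
Since $\mathrm{Scal}(\gamma)=\varphi^{-5}(-8\Delta_{\bar\gamma}\varphi+\mathrm{Scal}(\bar\gamma)\varphi)$, the constraints become
\begin{align*}
8\Delta_{\bar\gamma}a&=\varphi c^0+\la^{-2}\varphi\big(q_{\bar\gamma}(\bar p)-\varphi^{12}q_{\bar\gamma}(p)\big),\\
\Delta X^i&=-c^i+\la^{-2}\big(\Gamma(\bar\gamma)*\bar p-\Gamma(\gamma)*p\big)^i .
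\end{align*}
No second derivative of $\bar\gamma$ and no derivative of $\bar p$ appears as a coefficient. For $U=(a,X)$, the system has the form
\begin{equation}\label{eqU}
\Delta U=(c^0/8,-c^i)+\mathcal F(U),\qquad \mathcal F(U)=b_2\nab^2U+\rho^{-1}b_1\nab U+\rho^{-2}b_0U .
\end{equation}
Here the $b_j$ are smooth functions, vanishing at the origin, of
\[
\bar\gamma-\mathrm{Id},\qquad \rho\nab\bar\gamma,\qquad \rho\bar p,\qquad \la^2\rho^2c^0,\qquad \la^2U,\qquad \la^2\rho\nab U .
\]
The first four arguments are $\cO(\e)$. By Lemma \ref{l:prod}(ii), the last two are $\cO(\|U\|_{\mathcal Y})$, where
\[
\|U\|_{\mathcal Y}=\|\rho^{-1}U\|_4+\|\nab U\|_4+\|\rho\nab^2U\|_4 .
\]
Multiplying the estimate for $\Delta^{-1}:H^j_{\de+2}\to H^{j+2}_\de$ by $\la^j$ and summing over $j\le4$ gives $\|\Delta^{-1}S\|_{\mathcal Y}\lesssim\|\rho S\|_4$. On the ball $\|U\|_{\mathcal Y}\le M\e$, Lemma \ref{l:prod}(i) gives
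\[
\|\rho(\mathcal F(U)-\mathcal F(U'))\|_4\lesssim(1+M)\e\,\|U-U'\|_{\mathcal Y}.
\]
Also $\mathcal F(0)=0$. For $M$ large and then $\e$ small, the contraction principle solves \eqref{eqU} with $\|U\|_{\mathcal Y}\lesssim\e$.

\emph{The gauge.} Define $g$ on $\Si_0$ to have induced metric $\gamma$ and the same lapse $n$ and shift $\beta$ as $\bg$. Set $\dr_tg_{ij}=-2nK_{ij}+(\mathcal L_\beta\gamma)_{ij}$. Adding $dt\odot q$ to $\dr_tg$ leaves these components unchanged and adds $g^{00}q$ to $H(g)$. So exactly one choice of $\dr_tg_{0\alpha}$ gives $H(g)=H(\bg)$.

These formulas express $g$ as a smooth function of $(\gamma,n,\beta)$. They express $\dr_tg$ as a linear function of $(\nab\gamma,\nab n,\nab\beta,p,H(\bg))$, with coefficients smooth in $(\gamma,n,\beta)$. For $U=0$ they return $(\bg,\dr_t\bg)$. Subtracting, and using $\rho\dr\bg=\cO(\e)$, we find that $\rho^{-1}w_0$, $\nab w_0$ and $w_1$ are all of the form $\cO(1)(\rho^{-1}U,\nab U)$. This proves the estimate.
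\end{proof}

\section{Solving the system}\label{s:system}

We will find the remainder in the space $\cX$ defined by the norm
\[
\|h\|_\cX=\sup_{t\in[0,1]}\big([h]+\|\tBox_{g_0}h\|_3\big).
\]
For fixed $\la$, this norm controls $\dr^jh$ in $L^\infty_tH^{5-j}_{loc}$ for $j\le2$.

\subsection{The phase corrections}

Let $J_\la$ be the convolution in $x$ with $\la^{-3}\kappa(x/\la)$, where $\kappa\in C_c^\infty(B_1)$ has integral $1$. Given $h\in\cX$, we define $\phi=\phi[h]$ by
\begin{equation}\label{defphi}
\ell_A\psi_A=s_A:=-\frac{\chi\,h(L_A,L_A)}{2L_A^0},\qquad \psi_A|_{\Si_0}=0,\qquad \phi_A=J_\la\psi_A .
\end{equation}
The functions $s_A$, $\psi_A$ and $\phi_A$ are supported in $[0,1]\times B_{R+6}$, so the weights play no role for them.

\begin{lemma}\label{l:phase}
We have $\mathcal D(h,\phi[h])+\sum_A\|\dr\phi_A\|_5\lesssim\|h\|_\cX$.
\end{lemma}

\begin{proof}
We omit $A$ and normalize $\|h\|_\cX=1$. Write
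\[
\square=(-g_0^{00})^{-1}\tBox_{g_0}=-\dr_t^2+a^{i\mu}\dr_i\dr_\mu .
\]
The Leibniz rule gives $[s]+\|\square s\|_{L^2}\lesssim1$. For fixed $\la$, the transport equation gives $\dr^j\psi\in L^\infty_tH^{5-j}$ for $j\le3$, which justifies the computations below. We use the transport estimate
\begin{equation}\label{transport}
\|v(t)\|_{L^2}\lesssim\|v(0)\|_{L^2}+\int_0^t\|\ell v\|_{L^2}.
\end{equation}
Apply it to $\psi$ and $\nab\psi$, and use Gronwall's lemma and $\dr_t\psi=s-\ell^i\dr_i\psi$. This gives $\|\psi\|_{L^2}+\|\dr\psi\|_{L^2}\lesssim1$.

\emph{Step 1: $\|\square\psi\|_{L^2}\lesssim1$.} The vector fields $\Omega_a=(-g_0^{00})^{-1/2}(e_a-(e_at)\ell)$, $a=1,2$, span $\ker dt\cap\ker du$. Since $g_0^{-1}=e_1\otimes e_1+e_2\otimes e_2-\half L\odot\Lb$, we have
\begin{equation}\label{boxframe}
\square=\Omega_1^2+\Omega_2^2+Y\ell+Y'
\end{equation}
for vector fields $Y,Y'$ bounded in $C^1$. As $\ell t=1$ and $\ell u=0$, the brackets $[\ell,\Omega_a]$ and $[\Omega_1,\Omega_2]$ annihilate $t$ and $u$. They are therefore combinations of $\Omega_1,\Omega_2$, with coefficients bounded in $C^1$.

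Write $\Omega\psi$ and $\Omega\Omega\psi$ for the collections $(\Omega_a\psi)_a$ and $(\Omega_a\Omega_b\psi)_{a,b}$. It follows from \eqref{boxframe} that
\begin{equation}\label{comm}
|[\ell,\square]\psi|\lesssim|\Omega\Omega\psi|+|\dr s|+|\dr\psi| .
\end{equation}
Two integrations by parts on $\Si_t$ give
\[
\int(\Omega_a\Omega_b\psi)^2=\int\Omega_a^2\psi\;\Omega_b^2\psi+O\big(\|\Omega\Omega\psi\|_{L^2}\|\Omega\psi\|_{L^2}+\|\Omega\psi\|_{L^2}^2\big).
\]
Summing over $a,b$ and using \eqref{boxframe}, we obtain
\[
\|\Omega\Omega\psi\|_{L^2}\lesssim\|(\Omega_1^2+\Omega_2^2)\psi\|_{L^2}+\|\Omega\psi\|_{L^2}\lesssim\|\square\psi\|_{L^2}+1 .
\]
Since $\ell\square\psi=\square s+[\ell,\square]\psi$, this and \eqref{comm} give $\|\ell\square\psi\|_{L^2}\lesssim\|\square\psi\|_{L^2}+1$. On $\Si_0$ we have $\psi=0$, so $\square\psi=Ys+Y'\psi$ is bounded in $L^2$. We conclude by \eqref{transport} and Gronwall's lemma.

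\emph{Step 2: smoothing.} For $v$ supported in a fixed ball, Young's inequality gives
\begin{equation}\label{moll}
\|J_\la v\|_5\lesssim\|v\|_{L^2},\qquad \|(J_\la-1)v\|_4\lesssim\la\|\nab v\|_4,\qquad \|[b,J_\la]v\|_5\lesssim\la\|b\|_{C^5}\|v\|_{L^2}.
\end{equation}
The last bound is a form of Friedrichs' lemma. The kernel of $[b,J_\la]$ is $(b(x)-b(x'))\la^{-3}\kappa((x-x')/\la)$. It is supported in $|x-x'|\le\la$, and $\la^r\nab_x^r$ of it is $O(\la^{-2}\|b\|_{C^5})$ for $r\le5$.

The first bound in \eqref{moll} gives $\|\phi\|_5+\|\dr\phi\|_5\lesssim1$. Next, we have the identities
\begin{align*}
\ell\phi-s&=[\ell^i,J_\la]\dr_i\psi+(J_\la-1)s,\\
\square\phi&=J_\la\square\psi+\dr_i\big([a^{i\mu},J_\la]\dr_\mu\psi\big)-[\dr_ia^{i\mu},J_\la]\dr_\mu\psi .
\end{align*}
By \eqref{moll} and Step 1, they give $\|\ell\phi-s\|_4\lesssim\la$ and $\|\square\phi\|_4\lesssim1$. Consequently
\[
\la\|\dr^2\phi\|_4\lesssim\la\|\square\phi\|_4+\|\dr\phi\|_5\lesssim1 .
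\]
Since $2L\phi+\chi h(L,L)=2L^0(\ell\phi-s)$, all the terms of $\mathcal D$ are now bounded.
\end{proof}

\subsection{The wave equation}

\begin{lemma}\label{l:energy}
Suppose that $\la^{-1}\|g-g_0\|_*$ and $\|\dr g\|_*$ are smaller than a fixed small constant. Then the Cauchy problem for $\tBox_gh=S$ has a unique solution, and
\[
\|h\|_\cX\lesssim[h]\big|_{t=0}+\sup_t\|S\|_4,
\]
provided the right-hand side is finite.
\end{lemma}

\begin{proof}
For fixed $\la$, the metric is uniformly close to $\mathbf m$ and $\dr g\in L^\infty_tH^4_{loc}$, so the linear theory applies. By finite speed of propagation, it suffices to prove the estimate for compactly supported data and source.

Divide the equation by $-g^{00}$. It becomes $-\dr_t^2h+a^{i\mu}\dr_i\dr_\mu h=\cO(1)S$, where now $a$ is built from $g$, and $a,\dr a=\cO(1)$. For $r\le4$, apply to $\nab^rh$ the energy estimate with weight $\la^r\rho^{\de+1+r}$. This weight has bounded logarithmic derivative. The commutator $[\nab^r,a]\nab\dr h$ is a sum of terms $\nab^j(\nab a\,\nab^{r-j}\dr h)$ with $j<r$. By Lemma \ref{l:prod}(i),
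\[
\la^r\big\|\nab^j(\nab a\,\nab^{r-j}\dr h)\big\|_{L^2_{\de+1+r}}\lesssim\big\|\nab a\,(\la\rho)^{r-j}\nab^{r-j}\dr h\big\|_j\lesssim\|\dr h\|_4 .
\]
Gronwall's lemma bounds $\|\dr h\|_4$, and integrating $\dr_th$ in time bounds $\|h\|_{L^2_\de}$. Finally, the equation gives $\la\|\dr^2h\|_3\lesssim\|\dr h\|_4+\|S\|_3$. This controls $\tBox_{g_0}h=S+\cO(\la)\dr^2h$ in the norm $\|\cdot\|_3$.
\end{proof}

\subsection{The fixed point}

\begin{prop}\label{p:system}
There is $h$ with $\|h\|_\cX\lesssim\e$ such that, for $\phi=\phi[h]$, the tensors \eqref{ansatz} satisfy $\cE(g,f)=0$ on $\cM$ and $(w,\dr_tw)=(w_0,w_1)$ on $\Si_0$.
\end{prop}

\begin{proof}
On $\Si_0$ we have $\phi_A=0$ and $\dr_t\phi_A=J_\la s_A$. The required Cauchy data for $h$ are therefore
\begin{equation}\label{datah}
h=w_0,\qquad \dr_th=w_1-\sum_A(J_\la s_A)W_A,
\end{equation}
where $s_A$ is computed from $w_0$ by \eqref{defphi}. They satisfy $[h]|_{t=0}\lesssim\e$.

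Let $\mathcal B$ be the convex set of tensors $h$ with data \eqref{datah} and $\|h\|_\cX\le M\e$. For large $M$ it contains the solution of $\tBox_{g_0}h=0$. Given $h\in\mathcal B$, form $\phi[h]$ and $g$, and let $\mathcal Th$ be the solution of
\[
\tBox_g(\mathcal Th)=\cS(h,\phi[h])
\]
with data \eqref{datah}. If $M\e$ is small, Lemmas \ref{l:phase}, \ref{l:source} and \ref{l:energy} give
\[
\|\mathcal Th\|_\cX\le C_0(\e+M\e^2+M^2\e^2),
\]
with $C_0$ independent of $M$ and $\la$. Choosing $M$ large and then $\e_0$ small, we obtain $\mathcal T(\mathcal B)\subset\mathcal B$ for all $\la\in(0,1]$.

Now fix $\la$, and give $\mathcal B$ the topology of $C^1$ convergence on compact sets. The second derivatives of the elements of $\mathcal B$ are uniformly bounded on compact sets, and $\|\cdot\|_\cX$ is lower semicontinuous. So $\mathcal B$ is compact by the Arzel\`a--Ascoli theorem.

Suppose that $h_n\to h$ in $\mathcal B$. The corresponding functions $\psi_A$ converge in $C^1$. The $\phi_A$ converge in $C^2$, because $J_\la$ absorbs spatial derivatives and $\dr_t\phi_A=J_\la(s_A-\ell_A^i\dr_i\psi_A)$. Hence the metrics and the sources converge locally uniformly. Any limit point of $\mathcal Th_n$ then solves the Cauchy problem defining $\mathcal Th$, and equals $\mathcal Th$ by uniqueness. Thus $\mathcal T$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point, which solves \eqref{eqh}.
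\end{proof}

\section{Propagation of the gauge condition}\label{s:gauge}

Let $g$, $f$, $h$ and $\phi$ be given by Proposition \ref{p:system}.

\begin{lemma}
We have $H(g)=f$ and $\Ric(g)=0$ on $\cM$.
\end{lemma}

\begin{proof}
For fixed $\la$, the derivatives $\nab\dr^2h$ and $\dr^3\phi$ are locally bounded. By \eqref{eqh}, so is $\dr_t^3h$. Thus $g\in W^{3,\infty}_{loc}$ and $\Upsilon:=H(g)-f\in W^{2,\infty}_{loc}$. Since $\cE(g,f)=0$, formula \eqref{reduced} gives
\[
2\Ric(g)=\dr\odot\Upsilon .
\]
The contracted Bianchi identity then takes the form $\tBox_g\Upsilon=b\,\dr\Upsilon$, with bounded coefficients $b$.

On $\Si_0$ we have $\phi=0$, so $\Upsilon=H(g)-H(\bg)=0$ by Proposition \ref{p:data}. Hence $2\Ric(g)=dt\odot\dr_t\Upsilon$ there. Contracting the Einstein tensor of $g$ with $dt$ gives $\half g^{00}\dr_t\Upsilon$, and this vanishes because the constraints hold. So $\Upsilon$ has zero Cauchy data and vanishes identically.
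\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Set $g_\la=g$. By \eqref{G} and \eqref{ansatz}, it has the form \eqref{form} with
\begin{align*}
\sum_{z,T}T\Big(\frac z\la\Big)F^{(2,z,T)}_\la&=G^{(2)}-\sum_A\sin\Big(\frac{u_A}\la\Big)\phi_AF^{(1)}_A,\\
\widetilde g_\la&=h+\la G^{(3)}+\la\sum_A\phi_A\,\dr_{\theta_A}\big(G^{(2)}+\la G^{(3)}\big),
\end{align*}
where the profiles are evaluated at $\theta=u/\la$. The phases $z$ are those listed in the theorem, since $G^{(2)}$ has zero mean and degree at most $2$. All the amplitudes are supported in $\cK$. The remaining claims on $F^{(1)}_A$ were checked after \eqref{G}.

Estimate \eqref{est2} follows from the $\cH^{N-2}$ bound on $G^{(2)}$ and from $\|\phi_A\|_{L^2}+\|\dr\phi_A\|_5\lesssim\e$. Estimate \eqref{est3} says that $[\widetilde g_\la]\lesssim\e$. It follows from $[h]+[\phi_A]\lesssim\e$, because each profile in $\widetilde g_\la$ carries a factor $\la$ which compensates for one derivative. Lemma \ref{l:source} gives $|g_\la-g_0|\lesssim\e\la$ and $|\dr g_\la|\lesssim\e$.

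It remains to prove (i). We have $g^{\mu\nu}\Gamma(g)^\alpha_{\mu\nu}=g^{\alpha\beta}f_\beta$, where $f$ is supported in $\cK$ and is $\cO(\e\la)$ by Lemmas \ref{l:prod}(ii) and \ref{l:bounds}. This gives the uniform convergence. Let $H^{(1)}$ be the coefficient of $\la$ in $H[G]$, which is a profile of degree at most $2$. The term $\la^2\dr(\phi_AZ_A)$ is $O(\la)$ in $L^2(\Si_t)$, so
\[
\dr_\mu\big(g^{\alpha\beta}f_\beta\big)=\sum_{0<|k|\le2}i(\xi_k)_\mu\,g_0^{\alpha\beta}\big(H^{(1)}_k\big)_\beta\,e^{ik\cdot u/\la}+O(\la)\qquad\text{in }L^2(\Si_t),
\]
uniformly in $t$. By \eqref{coherence}, the phases $k\cdot u$ have no critical point on $\Si_t$. Each term of the sum therefore tends weakly to $0$ in $L^2(\Si_t)$, and also in $L^2(\cM)$ by dominated convergence.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:prod}}\label{appendix}

On the ball $x+\la\rho(x)B_{1/2}$, the weight $\rho$ is comparable to $\rho(x)$. A change of variables and Fubini's theorem thus give
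\[
\|f\|_j^2\simeq\int_{\R^3}\rho(x)^{2\de+2}\|f_x\|^2_{H^j(B_{1/2})}\,dx .
\]
Item (i) follows from the corresponding properties of $H^4(B_{1/2})$. This space embeds in $L^\infty$, is stable under composition with smooth functions, and multiplies $H^j(B_{1/2})$ for $j\le4$.

For (ii), the same change of variables gives
\begin{equation}\label{scale}
\|\nab^rf_x\|_{L^2(B_{1/2})}\lesssim\la^{r-3/2}\rho(x)^{-\sigma-3/2}\|\nab^rf\|_{L^2_{\sigma+r}}.
\end{equation}
Taking $\sigma=\de+1$ and using $\de>-\frac32$ proves the first inequality. The second follows from the first, because
\[
\|v\|_*\lesssim\|v\|_{L^\infty}+\la\|\rho\nab v\|_*,\qquad \|v\|_{L^\infty}\lesssim\|v\|_{H^2_\de}\lesssim\la^{-1}[v].
\]
For the third, use \eqref{scale} with $\sigma=\de+j$ when $r\ge2$, and the weighted Sobolev inequality when $r\le1$.

The first inequality of (iii) follows from (i), by writing $v$ as its product with a fixed cutoff. For the second, note that for $r\le4$ the functions $\la^r\nab^rv$ and $\la^r\nab^rv'$ are bounded in $H^1$ of the ball by $[v]$ and $[v']$. We conclude by the Leibniz rule and the embedding $H^1\subset L^4$. \qed

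\end{document}
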